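\documentclass[10pt,leqno,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\irn}{\int_{\rn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Optimal pinwheel partitions by circular symmetrization}
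\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clapp, Faya and Salda\~na proved that least energy pinwheel solutions of a competitive Yamabe system exist and that, in the limit of strong competition, they produce an optimal partition of $\rn$ with regular interfaces. We give a short proof of their theorem that uses only classical tools.

In suitable coordinates the pinwheel isometry is a shift of one angle. Symmetrization in that angle shows that the cells of the partition are explicit wedges. Hence neither uniform H\"older estimates for the system nor regularity theory for free boundaries is needed.
\end{abstract}

\section{Introduction}

Metrics of constant scalar curvature in the conformal class of the round sphere correspond, under stereographic projection, to positive solutions of the Yamabe equation
\begin{equation}\label{eq:yamabe}
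-\Delta u=|u|^{2p-2}u,\qquad u\in D^{1,2}(\rn),\qquad p:=\tfrac{N}{N-2}.
\end{equation}
Here $D^{1,2}(\rn)$ consists of the functions in $L^{2p}(\rn)$ with square integrable gradient. We write $\|u\|^2:=\irn|\nabla u|^2$, and $|u|_{2p}$ for the norm in $L^{2p}(\rn)$. An optimal partition problem for \eqref{eq:yamabe} asks for a division of $\rn$ into $\ell$ cells that minimizes the sum of their least energies. Because of dilation invariance it has no solution unless symmetries are imposed. Clapp, Faya and Salda\~na \cite{cfs} found symmetries for which there is a solution with congruent cells. We recall their setting.

Throughout, $N\geq4$ and $\ell\geq2$. Points of $\rn\equiv\cc^2\times\R^{N-4}$ are written $x=(z,y)=(z_1,z_2,y)$. The group $G$ of unit complex numbers and the isometry $\vr$ act by
\[
gx:=(gz_1,\bar gz_2,y),\qquad \vr x:=\big((\cos\tfrac\pi\ell)z+(\sin\tfrac\pi\ell)\tau z,\,y\big),\qquad\text{where }\tau z:=(-\bar z_2,\bar z_1).
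\]
Both fix $F:=\{0\}\times\R^{N-4}$ pointwise. For a $G$-invariant open set $\Omega$ let
\[
\cM_\Omega:=\{u\in D_0^{1,2}(\Omega)\sm\{0\}:u\text{ is $G$-invariant},\ \|u\|^2=|u|_{2p}^{2p}\},\qquad
\mathfrak c_\Omega:=\inf_{u\in\cM_\Omega}\tfrac1N\|u\|^2.
\]
The minimizers are the \emph{least energy solutions} of
\begin{equation}\label{eq:dirichlet}
-\Delta u=|u|^{2p-2}u,\qquad u\in D_0^{1,2}(\Omega),\qquad u\text{ is $G$-invariant}.
\end{equation}
A tuple $(\Omega_1,\dots,\Omega_\ell)$ is an \textbf{optimal $\ell$-pinwheel partition} if
\begin{itemize}
\item[$(P_1)$] the $\Omega_j$ are nonempty, open, $G$-invariant and pairwise disjoint, and their closures cover $\rn$;
\item[$(P_2)$] every $\mathfrak c_{\Omega_j}$ is attained;
\item[$(P_3)$] $\vr(\Omega_{j+1})=\Omega_j$ for all $j$, with indices taken modulo $\ell$;
\item[$(P_4)$] it minimizes $\sum_j\mathfrak c_{\Omega_j}$ among the tuples that satisfy $(P_1)$--$(P_3)$.
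\end{itemize}

The partition is obtained, in the spirit of Conti, Terracini and Verzini \cite{ctv}, from the system
\begin{equation}\label{eq:system}
-\Delta u_i=|u_i|^{2p-2}u_i+\beta\sum_{j\neq i}|u_j|^p|u_i|^{p-2}u_i,\qquad u_i\in D^{1,2}(\rn),\quad i=1,\dots,\ell,
\end{equation}
with $\beta<0$, whose energy is
\[
\cJ(\bs u):=\frac12\sum_i\|u_i\|^2-\frac1{2p}\sum_i|u_i|_{2p}^{2p}-\frac\beta{2p}\sum_{i\neq j}\irn|u_i|^p|u_j|^p.
\]
Call $\bs u=(u_1,\dots,u_\ell)$ a \emph{pinwheel} if each $u_j$ is $G$-invariant and $u_{j+1}=u_j\circ\vr$, again modulo $\ell$. A \textbf{least energy pinwheel solution} is a minimizer of $\cJ$ among the nonzero pinwheels with $\cJ'(\bs u)\bs u=0$. Such a minimizer solves \eqref{eq:system}; see Section \ref{sec:setting}.

We prove the following two results. They are Theorems 1.1 and 1.2 of \cite{cfs}, with the addition of item $(vi)$.

\begin{theorem}\label{thm:existence}
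For every $\beta<0$ there is a least energy pinwheel solution of \eqref{eq:system} with nonnegative components.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $\beta_k<0$, $\beta_k\to-\infty$, and let $\bs u_k$ be a least energy pinwheel solution for $\beta=\beta_k$ with nonnegative components. Along a subsequence there are $\eps_k>0$ and $\xi_k\in F$ for which $\bs w_k(x):=\eps_k^{(N-2)/2}\bs u_k(\eps_kx+\xi_k)$ is a least energy pinwheel solution for $\beta=\beta_k$ and the following hold.
\begin{itemize}
\item[$(i)$] $\bs w_k\to\bs w_\infty$ strongly in $(D^{1,2}(\rn))^\ell$. The components $w_{j,\infty}$ are nonzero and nonnegative. For $i\neq j$ one has $w_{i,\infty}w_{j,\infty}=0$ and $\beta_k\irn w_{i,k}^pw_{j,k}^p\to0$.
\item[$(ii)$] Each $w_{j,\infty}$ is continuous on $\rn$ and is a least energy solution of \eqref{eq:dirichlet} in $\Omega_j:=\{w_{j,\infty}>0\}$.
\item[$(iii)$] $\rn\sm\bigcup_j\Omega_j$ is the disjoint union of a smooth hypersurface $\mathscr R$ and a closed set $\mathscr S$ of Hausdorff dimension at most $N-2$. For $\xi\in\mathscr R$ there are $i,j$ such that the limits from the two sides of $\mathscr R$ satisfy
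\[
\lim_{x\to\xi^+}|\nabla w_{i,\infty}(x)|=\lim_{x\to\xi^-}|\nabla w_{j,\infty}(x)|\neq0.
\]
For $\xi\in\mathscr S$ and every $j$, $\lim_{x\to\xi}|\nabla w_{j,\infty}(x)|=0$.
\item[$(iv)$] $(\Omega_1,\dots,\Omega_\ell)$ is an optimal $\ell$-pinwheel partition.
\item[$(v)$] For $\ell=2$, $\widehat w:=w_{1,\infty}-w_{2,\infty}$ is a $G$-invariant sign-changing solution of \eqref{eq:yamabe} with $\widehat w\circ\vr=-\widehat w$. No nontrivial solution with these symmetries has smaller energy.
\item[$(vi)$] Let $P(x):=|z_1|^2-|z_2|^2+2\ii\operatorname{Re}(z_1z_2)$. There is $\theta_0\in\R$ such that
\[
\Omega_1=\big\{x:P(x)\neq0,\ |\arg(e^{-\ii\theta_0}P(x))|<\tfrac\pi\ell\big\},\qquad\Omega_j=\vr^{1-j}(\Omega_1).
\]
\end{itemize}
\end{theorem}

In \cite{cfs}, Theorem \ref{thm:existence} comes from a blow-up analysis of minimizing sequences in a ball and a unique continuation principle for systems. Clapp and Vicente-Ben\'itez \cite{cv} later dispensed with unique continuation but kept the blow-up analysis. The deepest parts of Theorem \ref{thm:main} are the continuity in $(ii)$, statement $(iii)$, and the covering property in $(iv)$. In \cite{cfs} they are derived from two general results of Clapp, Pistoia and Tavares: H\"older bounds for competitive systems that are uniform in $\beta$, and a structure theorem for the limiting free boundary \cite[Theorems B.2 and C.1]{cpt}. We know of no earlier proof that avoids this theory. The solution in $(v)$ was first found by Clapp \cite{c}. For pinwheel partitions in subcritical problems see \cite{cp,cssv}.

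Our proof rests on the observation that $\vr$ acts on $G$-invariant functions by shifting the angle $\theta=\arg P$ by $2\pi/\ell$. On each $\theta$-circle, a component of a segregated pinwheel is therefore nonzero on a set of length at most $2\pi/\ell$. Circular symmetrization moves it into the wedge $|\theta|<\pi/\ell$ without raising its energy, and the case of equality shows that a minimizer was in such a wedge to begin with. What remains is one equation in a known domain, for which a reflection, a barrier and Hopf's lemma suffice. Besides standard facts on Sobolev spaces and linear elliptic equations, we quote only the one-dimensional inequalities \eqref{eq:classical}.

The individual techniques are known. Theorem \ref{thm:existence} is proved by the method of Lieb and Brezis--Lieb \cite{l,bl}. Lemma \ref{lem:nonvanishing} combines the cocompactness of the Sobolev embedding (see Solimini \cite{so}), proved as in Tintarev \cite[Section 3]{t}, with the orbit counting of \cite{cfs}. The proof of $(i)$ and the energy comparisons in $(ii)$, $(iv)$ and $(v)$ follow \cite{cfs}. Circular symmetrization is due to P\'olya \cite{p}. Proposition \ref{prop:rigidity} is an easy instance of the rigidity studied by Brothers and Ziemer \cite{bz} and by Cianchi and Fusco \cite{cf}. Its two steps, equality in the angle followed by equality in the other variables, also appear in Wang's work on polygons \cite{wa}. Lemma \ref{lem:bounded} uses the level set method of \cite[Chapter 2]{lu}.

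Section \ref{sec:setting} introduces the coordinates and reduces the system to one unknown. Theorems \ref{thm:existence} and \ref{thm:main} are proved in Sections \ref{sec:existence} and \ref{sec:partition}. Section \ref{sec:nodal} records the answer to a question from \cite{cfs}.

\section{The symmetric variational setting}\label{sec:setting}

\subsection{The action in angular coordinates}

Put $\zeta_1:=(z_1+\ii\bar z_2)/\sqrt2$ and $\zeta_2:=(\bar z_1+\ii z_2)/\sqrt2$. The map $z\mapsto\zeta$ is a real linear isometry that turns $\tau$ into multiplication by $\ii$. Thus
\[
g(\zeta_1,\zeta_2,y)=(g\zeta_1,\bar g\zeta_2,y),\qquad\vr(\zeta,y)=(e^{\ii\pi/\ell}\zeta,y),\qquad P=2\zeta_1\zeta_2.
\]
In particular, $\vr$ commutes with $G$ and $\vr^\ell\in G$. Let $r_i:=|\zeta_i|$. Outside $Z:=\{\zeta_1\zeta_2=0\}$ the $G$-orbits are parametrized by
\[
s:=(r_1,r_2,y)\in\Sigma:=(0,\infty)^2\times\R^{N-4},\qquad\theta:=\arg(\zeta_1\zeta_2)\in\T:=\R/2\pi\mathbb Z,
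\]
and $\vr$ becomes $(s,\theta)\mapsto(s,\theta+\frac{2\pi}\ell)$. For a $G$-invariant function $u=u(s,\theta)$, polar coordinates in $\zeta_1$ and $\zeta_2$ give $dx=2\pi r_1r_2\,ds\,d\theta$ and
\begin{equation}\label{eq:coordinates}
|\nabla u|^2=|\nabla_su|^2+(r_1^{-2}+r_2^{-2})u_\theta^2,\qquad
\Delta u=\frac{\operatorname{div}_s(r_1r_2\nabla_su)}{r_1r_2}+(r_1^{-2}+r_2^{-2})u_{\theta\theta}.
\end{equation}
The \emph{wedge} is the connected open set $W:=\{x\notin Z:|\theta|<\pi/\ell\}$.

The set $Z$ is a union of two subspaces of codimension two, so it has zero capacity. We use three standard consequences.
\begin{itemize}
\item[$(Z_1)$] A function in $L^{2p}(\rn)\cap H^1_{\rm loc}(\rn\sm Z)$ with square integrable gradient belongs to $D^{1,2}(\rn)$.
\item[$(Z_2)$] $\cC_c^\infty(\rn\sm Z)$ is dense in $D^{1,2}(\rn)$.
\item[$(Z_3)$] A bounded subharmonic function on $\rn\sm Z$ has a subharmonic extension to $\rn$ \cite[Section 5.2]{ag}.
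\end{itemize}

\subsection{The reduction to one component}

Let $X$ be the space of $G$-invariant functions in $D^{1,2}(\rn)$. The pinwheels are the tuples $\bs u=(u,u\circ\vr,\dots,u\circ\vr^{\ell-1})$ with $u\in X$, and for them
\[
\cJ(\bs u)=\frac\ell2\|u\|^2-\frac\ell{2p}Q_\beta(u),\qquad Q_\beta(u):=|u|_{2p}^{2p}+\beta I(u),\qquad I(u):=\sum_{j=1}^{\ell-1}\irn|u|^p|u\circ\vr^j|^p.
\]
We call $u$ \emph{segregated} if $I(u)=0$. Every element of the subspace $X_W:=\{u\in X:u=0\text{ a.e. outside }W\}$ is segregated. Set
\[
\cN_\beta:=\{u\in X\sm\{0\}:\|u\|^2=Q_\beta(u)\},\qquad
\cN_\infty:=\{u\in X\sm\{0\}:I(u)=0,\ \|u\|^2=|u|_{2p}^{2p}\},
\]
and let $m_\beta$ and $m_\infty$ be the infima of $\|u\|^2$ over these sets. Each nonzero element of $X_W$ has a multiple in $\cN_\infty\subset\cN_\beta$, and $\|u\|^2\leq|u|_{2p}^{2p}\leq C\|u\|^{2p}$ on $\cN_\beta$. Hence $0<m_\beta\leq m_\infty<\infty$. Moreover,
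\begin{equation}\label{eq:sobolev}
Q_\beta(u)\leq m_\beta^{1-p}\|u\|^{2p}\quad\text{for all }u\in X,\qquad
|u|_{2p}^{2p}\leq m_\infty^{1-p}\|u\|^{2p}\quad\text{for segregated }u\in X.
\end{equation}
Indeed, if the left-hand side is positive, homogeneity reduces the claim to $u\in\cN_\beta$, respectively $u\in\cN_\infty$, where it is the definition of the infimum.

Since $\cJ(\bs u)=\frac\ell N\|u\|^2$ for $u\in\cN_\beta$, least energy pinwheel solutions correspond to the $u\in\cN_\beta$ with $\|u\|^2=m_\beta$. Such a $u$ gives equality in the first inequality of \eqref{eq:sobolev}. Differentiating at $u$ shows that $\nabla\cJ(\bs u)$ is orthogonal to all pinwheels. The pinwheels are the common fixed points of the linear isometries $\bs u\mapsto\bs u\circ g$ and $\bs u\mapsto(u_\ell,u_1,\dots,u_{\ell-1})\circ\vr$, which preserve $\cJ$. So $\nabla\cJ(\bs u)$ is itself a pinwheel, and therefore vanishes. Thus $\bs u$ solves \eqref{eq:system}.

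A \emph{rescaling} of $u$ is a function $\eps^{(N-2)/2}u(\eps\,\cdot+\xi)$ with $\eps>0$ and $\xi\in F$. Rescalings commute with $G$ and $\vr$, and they preserve $\|\cdot\|$, $|\cdot|_{2p}$ and $I$. So they preserve least energy pinwheel solutions.

\section{A least energy solution of the system}\label{sec:existence}

\begin{lemma}\label{lem:nonvanishing}
Let $(u_k)$ be bounded in $X$, with $\inf_k|u_k|_{2p}>0$. Then, along a subsequence, suitable rescalings of $u_k$ converge weakly in $X$ and a.e. to a nonzero function.
\end{lemma}

\begin{proof}
For $u\in X$ and $\lambda\in2^{\mathbb Z}$ let $v_\lambda:=\min\{(|u|-\lambda)^+,\lambda\}$. Almost everywhere,
\[
|u|^{2p}\leq4^{2p}\sum_\lambda v_\lambda^{2p},\qquad
\sum_\lambda|\nabla v_\lambda|^2\leq|\nabla u|^2,\qquad
\sum_\lambda\lambda^{2p-2}v_\lambda^2\leq\sum_{\lambda<|u|}\lambda^{2p}\leq2|u|^{2p}.
\]
For each $\lambda$, tile $\rn$ by cubes $K$ of side $\lambda^{1-p}$. The Sobolev inequality on $K$ reads $(\int_Kv_\lambda^{2p})^{1/p}\leq C\int_K(|\nabla v_\lambda|^2+\lambda^{2p-2}v_\lambda^2)$, with $C=C(N)$. Summing over $K$ and $\lambda$ we get
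\[
|u|_{2p}^{2p}\leq C\big(\|u\|^2+|u|_{2p}^{2p}\big)\sup_{\lambda,K}\Big(\int_Kv_\lambda^{2p}\Big)^{1-1/p}.
\]
So for $u=u_k$ there are $\lambda_k$ and $K_k$ with $\int_{K_k}v_{\lambda_k}^{2p}\geq\delta$, where $\delta>0$ does not depend on $k$. After rescaling with $\eps=\lambda_k^{1-p}$ we may assume that $\lambda_k=1$ and that $K_k$ is a unit cube. As $v_1\leq\min\{|u_k|,1\}$,
\[
\int_{K_k}|u_k|^{2p}\geq\delta\qquad\text{and}\qquad\int_{K_k}|u_k|\geq\delta.
\]
By $G$-invariance, at most $\delta^{-1}|u_k|_{2p}^{2p}$ of the cubes $gK_k$ can be pairwise disjoint. The orbit of a point $x$ is a circle of radius $\dist(x,F)$, so $\dist(K_k,F)$ is bounded. After translations along $F$, all the $K_k$ lie in one ball. By Rellich's theorem a subsequence of $(u_k)$ converges weakly, a.e., and in $L^1$ of that ball, so its limit is nonzero.
\end{proof}

Recall that a bounded sequence in $L^q$, $1<q<\infty$, that converges a.e. also converges weakly to the same limit.

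\begin{proof}[Proof of Theorem \ref{thm:existence}]
Choose $u_k\in\cN_\beta$ with $\|u_k\|^2\to m_\beta$. Replacing $u_k$ by $|u_k|$, we may take $u_k\geq0$. Since $|u_k|_{2p}^{2p}\geq m_\beta$, Lemma \ref{lem:nonvanishing} lets us assume that $u_k\to u\neq0$ weakly and a.e.

We have $Q_\beta(u)=\irn H(\bs u)$, where $H\in\cC^1(\R^\ell)$ is homogeneous of degree $2p$. The mean value theorem gives
\[
|H(a+b)-H(a)-H(b)|\leq C\big(|a|^{2p-1}|b|+|a||b|^{2p-1}\big).
\]
For $a=\bs u_k-\bs u$ and $b=\bs u$ the integral of the right-hand side tends to $0$, by the fact just recalled. Let $t:=\|u\|^2/m_\beta\in(0,1]$, so that $\|u_k-u\|^2\to(1-t)m_\beta$. By \eqref{eq:sobolev},
\[
m_\beta=\lim_kQ_\beta(u_k)=Q_\beta(u)+\lim_kQ_\beta(u_k-u)\leq m_\beta\big(t^p+(1-t)^p\big).
\]
As $p>1$, this forces $t=1$. Hence $u_k\to u$ strongly, and $u\geq0$ attains $m_\beta$.
\end{proof}

\section{Optimal pinwheel partitions and their shape}\label{sec:partition}

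For $0\leq f\in L^2(\T)$, let $f^*$ be the function that is equimeasurable with $f$, even, and nonincreasing on $[0,\pi]$. We need two classical inequalities \cite[Chapter 7]{b}: for nonnegative $f$ and $h$,
\begin{equation}\label{eq:classical}
\int_\T|f^*-h^*|^2\leq\int_\T|f-h|^2,\qquad\int_\T|(f^*)'|^2\leq\int_\T|f'|^2.
\end{equation}
The first holds for $f,h\in L^2(\T)$. The second holds for $f\in H^1(\T)$, in which case $f^*\in H^1(\T)$.

In the next three statements $w$ is any function with
\begin{equation}\label{eq:minimizer}
w\in\cN_\infty,\qquad w\geq0,\qquad\|w\|^2=m_\infty,
\end{equation}
and $U$ is its circular symmetrization, $U(s,\cdot):=w(s,\cdot)^*$.

\begin{lemma}\label{lem:symmetrization}
$U$ belongs to $X_W$ and satisfies \eqref{eq:minimizer}. For a.e. $s\in\Sigma$,
\begin{equation}\label{eq:equality}
\int_\T U_\theta^2\,d\theta=\int_\T w_\theta^2\,d\theta\qquad\text{and}\qquad\int_\T|\nabla_sU|^2\,d\theta=\int_\T|\nabla_sw|^2\,d\theta.
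\end{equation}
\end{lemma}

\begin{proof}
Since $w$ is segregated, for a.e. $s$ the $\ell$ shifts of $\{\theta:w(s,\theta)>0\}$ by multiples of $2\pi/\ell$ are disjoint up to null sets. So this set has length at most $2\pi/\ell$, and $U=0$ a.e. outside $W$. Also $|U|_{2p}=|w|_{2p}$.

The first inequality in \eqref{eq:classical} bounds the difference quotients of $U$ in $s$ by those of $w$ in $L^2(B\times\T)$, for every ball $B\Subset\Sigma$. The second one bounds $U_\theta$. Hence $U\in H^1_{\rm loc}(\Sigma\times\T)$, and \eqref{eq:equality} holds with $\leq$ in both places. By \eqref{eq:coordinates} and $(Z_1)$, $U\in X_W$ and $\|U\|\leq\|w\|$. On the other hand, \eqref{eq:sobolev} gives $m_\infty=|U|_{2p}^{2p}\leq m_\infty^{1-p}\|U\|^{2p}$, that is, $\|U\|\geq\|w\|$. So all these inequalities are equalities.
\end{proof}

Thus $U$ gives equality in the second inequality of \eqref{eq:sobolev}, which holds on the whole linear space $X_W$. Differentiating at $U$ we obtain
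\begin{equation}\label{eq:euler}
\irn\nabla U\cdot\nabla\varphi=\irn U^{2p-1}\varphi\qquad\text{for all }\varphi\in X_W.
\end{equation}
This implies that $U$ is bounded; see Lemma \ref{lem:bounded} at the end of the section. Define $V$ on $\Sigma\times\R$ by
\[
V=U\quad\text{for }|\theta|\leq\tfrac\pi\ell,\qquad V(s,\theta+\tfrac{2\pi}\ell)=-V(s,\theta).
\]
On any ball in $\rn\sm Z$, a choice of a branch of $\theta$ makes $V$ a function of $x$, well defined up to sign.

\begin{lemma}\label{lem:wedge}
\begin{itemize}
\item[$(a)$] $V$ is a $\cC^2$ solution of $-\Delta V=|V|^{2p-2}V$ away from $Z$. Moreover, $U>0$ in $W$, and $U_\theta<0$ for $0<\theta<\pi/\ell$.
\item[$(b)$] If $\ell$ is even, $V=\sum_{j=0}^{\ell-1}(-1)^jU\circ\vr^j$ belongs to $\cC^2(\rn)$ and solves \eqref{eq:yamabe}.
\item[$(c)$] If $\ell\geq3$ and $d:=\dist(x,Z)\in(0,1]$, then $|V(x)|\leq Cd^{5/4}$ and $|\nabla V(x)|\leq Cd^{1/4}$.
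\item[$(d)$] $U$ is continuous on $\rn$, $\{U>0\}=W$, and $U\in D_0^{1,2}(W)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a):$ By \eqref{eq:euler}, $U$ is a weak solution in $\Sigma\times(-\frac\pi\ell,\frac\pi\ell)$, and it has zero trace on the faces $\theta=\pm\frac\pi\ell$. As $U$ is even in $\theta$, $V$ is obtained from it by successive odd reflections in the faces. The operator in \eqref{eq:coordinates} commutes with the reflections $\theta\mapsto c-\theta$. So $V$ is a bounded weak solution in $\Sigma\times\R$, and it is $\cC^2$ by interior regularity.

By the strong maximum principle $U>0$ in $W$, so $U$ is smooth there. In $\{0<\theta<\pi/\ell\}$ the function $-U_\theta$ is nonnegative, is not identically zero, and satisfies $-\Delta(-U_\theta)=(2p-1)U^{2p-2}(-U_\theta)\geq0$. Hence it is positive.

$(b):$ For even $\ell$, $V$ is $2\pi$-periodic and equals the stated sum, which is a bounded element of $X$. By $(a)$ and $(Z_2)$ it is a weak solution in $\rn$, hence a $\cC^2$ solution.

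$(c):$ Let $\psi:=r_1^{5/4}\cos(4\theta/3)$ in $W$. Since $|\theta|<\pi/3$, we have $\psi\geq c\,r_1^{5/4}$ with $c>0$, and \eqref{eq:coordinates} gives
\[
-\Delta\psi\geq\big(\tfrac{16}9-\tfrac{25}{16}\big)r_1^{-2}\psi\geq c'r_1^{-3/4},\qquad c'>0.
\]
As $U$ is bounded, we can fix $A>0$ such that $A\psi\geq U$ where $r_1\geq1$, and $-A\Delta\psi\geq U^{2p-1}$ where $r_1\leq1$. Let $h:=(U-A\psi)^+$ in $W$ and $h:=0$ elsewhere. On $\rn\sm Z$ this function is continuous and bounded, and $\Delta h\geq0$ where $h>0$. So it is subharmonic there, and by $(Z_3)$ it extends subharmonically to $\rn$. Since $0\leq h\leq U\in L^{2p}(\rn)$, the mean value inequality on large balls yields $h=0$. Thus $U\leq Ar_1^{5/4}$.

The same holds with $r_2$, and $d=\min\{r_1,r_2\}$, so $|V|\leq Cd^{5/4}$. The interior gradient estimate \cite[Theorem 3.9]{gt} on $B:=B_{d/2}(x)$ now gives
\[
|\nabla V(x)|\leq C\Big(d^{-1}\sup_B|V|+d\sup_B|\Delta V|\Big)\leq Cd^{1/4}.
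\]

$(d):$ Continuity follows from $(a)$ and $(c)$ if $\ell\geq3$, and from $U=V^+$ and $(b)$ if $\ell=2$. The set $Z$ lies in the closure of the face $\theta=\pi/\ell$, so $U=0$ on $Z$, and $\{U>0\}=W$. Finally, the functions $(U-t)^+$, $t>0$, cut off near infinity, have compact support in $W$ and approximate $U$ in $D^{1,2}(\rn)$.
\end{proof}

\begin{proposition}\label{prop:rigidity}
There is $\theta_0\in\R$ such that $w(s,\theta)=U(s,\theta-\theta_0)$ a.e.
\end{proposition}

\begin{proof}
\emph{Step 1: almost every slice of $w$ is a shift of the corresponding slice of $U$.} Fix $s$ such that $f:=w(s,\cdot)\in H^1(\T)$, $f^*=U(s,\cdot)$, and the first identity in \eqref{eq:equality} holds. Let $M:=\max f=f^*(0)$. By Lemma \ref{lem:wedge}$(a)$, $f^*:[0,\frac\pi\ell]\to[0,M]$ has a continuous inverse $\mu$. Put $\Phi(t):=|(f^*)'(\mu(t))|$ for $0<t\leq M$, and $\Phi(0):=0$. Then $\Phi$ is bounded, $\mu'=-1/\Phi$ on $(0,M)$, and $|(f^*)'|=\Phi(f^*)$ a.e. By equimeasurability and a change of variable,
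\[
\int_\T|f'|^2=\int_\T|(f^*)'|^2=\int_\T\Phi(f)^2=2\int_0^M\Phi.
\]
Shift $f$ so that $f(0)=M$, and choose $b\in(0,2\pi)$ with $f(b)=f(b-2\pi)=0$. Then
\[
\int_{b-2\pi}^b\big(f'+\sgn(\theta)\,\Phi(f)\big)^2d\theta=\int_\T|f'|^2-4\int_0^M\Phi+\int_\T\Phi(f)^2=0.
\]
So $f'=-\sgn(\theta)\Phi(f)$ a.e. on $(b-2\pi,b)$. In particular $f$ is monotone on each side of $0$. Since $\{f=M\}$ is a null set, $f<M$ except at $0$. On the interval $\{f>0\}$ we obtain $(\mu\circ f)'=\sgn\theta$, that is, $\mu(f(\theta))=|\theta|$. Hence the shifted $f$ equals $f^*$.

\emph{Step 2: the shift does not depend on $s$.} By Step 1, $w(s,\theta)=U(s,\theta-\alpha(s))$ for some $\alpha(s)$. Let $a_n(s)$ and $b_n(s)$ be the Fourier coefficients of $w(s,\cdot)$ and $U(s,\cdot)$. Then $a_n=\omega^nb_n$, where $\omega:=e^{-\ii\alpha}$. The $b_n$ are of class $\cC^1$, and they are real because $U$ is even in $\theta$. Also $b_1>0$, because $\cos\theta>0$ in $W$. Hence $\omega=a_1/b_1\in H^1_{\rm loc}(\Sigma)$. Since $|\omega|=1$, the vector $\bar\omega\nabla\omega$ is purely imaginary, so
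\[
|\nabla a_n|^2=|\nabla b_n+nb_n\bar\omega\nabla\omega|^2=|\nabla b_n|^2+n^2b_n^2|\nabla\omega|^2.
\]
By Parseval's formula, the second identity in \eqref{eq:equality} says that $\sum_n|\nabla a_n|^2=\sum_n|\nabla b_n|^2<\infty$ a.e. Therefore $\nabla\omega=0$, and $\omega$ is constant on the connected set $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$(i):$ The first components $u_k$ of $\bs u_k$ satisfy $\|u_k\|^2=m_{\beta_k}\leq m_\infty$. Also $0<\|u_k\|^2\leq|u_k|_{2p}^{2p}$, so $\inf_k|u_k|_{2p}>0$ by Sobolev's inequality. By Lemma \ref{lem:nonvanishing}, along a subsequence, rescalings $w_k$ of $u_k$ converge weakly and a.e. to some $w\geq0$, $w\neq0$. This defines $\eps_k$ and $\xi_k$. The quantity
\begin{equation}\label{eq:interaction}
|\beta_k|\,I(w_k)=|w_k|_{2p}^{2p}-\|w_k\|^2
\end{equation}
is bounded, so $I(w)=0$ by Fatou's lemma. Test the inequality $-\Delta w_k\leq w_k^{2p-1}$ with $w$ and let $k\to\infty$. Together with \eqref{eq:sobolev} and $\|w\|^2\leq m_\infty$, this gives
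\[
\|w\|^2\leq|w|_{2p}^{2p}\leq m_\infty^{1-p}\|w\|^{2p}\leq\|w\|^2.
\]
Hence $w$ satisfies \eqref{eq:minimizer}. As $\|w_k\|\leq\|w\|$, the convergence is strong, and \eqref{eq:interaction} tends to $0$. This proves $(i)$, with $w_{j,\infty}=w\circ\vr^{j-1}$.
\medskip

$(vi):$ This follows from Proposition \ref{prop:rigidity} and Lemma \ref{lem:wedge}$(d)$. The isometry $(\zeta,y)\mapsto(e^{\ii\theta_0/2}\zeta,y)$ shifts $\theta$ by $\theta_0$ and commutes with $G$ and $\vr$. So for the remaining items we may assume that $w=U$. Then $\Omega_j=\vr^{1-j}(W)$, and $w_{j,\infty}$ equals $|V|$ in $\Omega_j$ and $0$ elsewhere.
\medskip

$(ii)$ and $(iv):$ The wedges $\Omega_j$ plainly satisfy $(P_1)$ and $(P_3)$. For any tuple $(\Theta_1,\dots,\Theta_\ell)$ with these two properties we have $\cM_{\Theta_j}\subset\cN_\infty$, so $\mathfrak c_{\Theta_j}\geq m_\infty/N$. By Lemma \ref{lem:wedge}$(d)$, $w_{j,\infty}$ is continuous and belongs to $\cM_{\Omega_j}$. Since $\|w_{j,\infty}\|^2=m_\infty$, it attains $\mathfrak c_{\Omega_j}=m_\infty/N$. This gives $(ii)$, $(P_2)$ and $(P_4)$.
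\medskip

$(iii):$ If $\ell\geq3$, take $\mathscr S:=Z$ and $\mathscr R:=\{x\notin Z:\theta\in\frac\pi\ell+\frac{2\pi}\ell\mathbb Z\}$. The gradients tend to $0$ at $\mathscr S$ by Lemma \ref{lem:wedge}$(c)$.

If $\ell=2$, the cells are $\{|z_1|>|z_2|\}$ and $\{|z_1|<|z_2|\}$. Take $\mathscr S:=F$ and $\mathscr R:=\{|z_1|=|z_2|\neq0\}$. The function $V\in\cC^2(\rn)$ vanishes on $F$, and it is even in $z$ because $-1\in G$. So $\nabla V=0$ on $F$, and again the gradients tend to $0$ at $\mathscr S$.

In both cases $\mathscr S$ is closed and has dimension at most $N-2$, and $\mathscr R$ is a smooth hypersurface. Near $\xi\in\mathscr R$ it separates two cells $\Omega_i$ and $\Omega_j$, and $V$ is $\cC^2$ by Lemma \ref{lem:wedge}$(a)$ or $(b)$. So both one-sided limits equal $|\nabla V(\xi)|$. This number is nonzero by Hopf's lemma, since $w_{i,\infty}$ is positive and superharmonic in $\Omega_i$ and vanishes at $\xi$.
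\medskip

$(v):$ By Lemma \ref{lem:wedge}$(b)$, $\widehat w=V$ solves \eqref{eq:yamabe}. It changes sign, has the stated symmetries, and has energy $\frac1N\|V\|^2=\frac2Nm_\infty$. Let $v$ be any nontrivial solution with these symmetries. Then $v^+\circ\vr=(-v)^+$, so $v^+$ is nonzero and segregated. Testing the equation with $v^+$ shows that $v^+\in\cN_\infty$. Hence the energy of $v$ is $\frac1N\|v\|^2=\frac2N\|v^+\|^2\geq\frac2Nm_\infty$.
\end{proof}

It remains to justify the boundedness of $U$, which depends only on \eqref{eq:euler}.

\begin{lemma}\label{lem:bounded}
If $U\in X_W$ is nonnegative and satisfies \eqref{eq:euler}, then $U\in L^\infty(\rn)$.
\end{lemma}

\begin{proof}
For $t>0$ let $v:=(U-t)^+\in X_W$, $A_t:=\{U>t\}$ and $\phi(t):=\irn v=\int_t^\infty|A_\sigma|\,d\sigma$. Suppose that $\phi(t)>0$ for all $t$. Sobolev's inequality and \eqref{eq:euler} give
\[
|v|_{2p}^2\leq C\irn U^{2p-1}v\leq C|v|_{2p}^{2p}+Ct^{2p-1}\phi(t).
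\]
Since $|v|_{2p}\to0$ as $t\to\infty$, the first term on the right can be absorbed for large $t$. By H\"older's inequality, $\phi^2\leq|A_t|^{(N+2)/N}|v|_{2p}^2$. Thus $\phi\leq Ct^{2p-1}(-\phi')^{(N+2)/N}$, that is,
\[
-\big(\phi^{2/(N+2)}\big)'\geq c\,t^{-p}\qquad\text{for a.e. large }t,
\]
with $c>0$. Integrating over $(t,\infty)$ we get $t^{2p-1}\phi(t)\geq c'>0$ for all large $t$. This is impossible, because $t^{2p-1}\phi(t)\leq\int_{A_t}U^{2p}\to0$.
\end{proof}

\section{Nodal solutions from the limit profile}\label{sec:nodal}

The first of the open questions in \cite{cfs} asks whether the alternating sum of the limit components solves the Yamabe equation. The answer can be read off from the proof above.

\begin{corollary}
For $\bs w_\infty$ as in Theorem \ref{thm:main}, the function $\sum_{j=1}^\ell(-1)^{j+1}w_{j,\infty}$ solves \eqref{eq:yamabe} if and only if $\ell$ is even. In that case its nodal domains are exactly $\Omega_1,\dots,\Omega_\ell$.
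\end{corollary}

\begin{proof}
We may assume that $w_{1,\infty}=U$. For even $\ell$, apply Lemma \ref{lem:wedge}$(b)$ and $(d)$. For odd $\ell$, the sum equals $|V|$ near a point $\xi\in\mathscr R$ between $\Omega_\ell$ and $\Omega_1$. There $V(\xi)=0$ and $\nabla V(\xi)\neq0$, so the sum is not $\cC^1$. Bounded solutions of \eqref{eq:yamabe} are $\cC^1$.
\end{proof}

\end{document}
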